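\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Peak functions and Schur multipliers of Cartan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Levene, Spronk, Todorov and Turowska proved that the Schur
  multipliers of a separably acting von Neumann algebra~$\M$ with
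  Cartan masa~$\A$ are exactly the normal $\A$-bimodule maps on~$\M$.
  We give a short and elementary proof, by taking powers of a function
  which peaks on a graph in the underlying equivalence relation. We
  also show directly that $\A\otimes_{\eh}\A$ fails to produce all
  Schur multipliers whenever $\M$ is not of type~I.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s_intro}

Let $\Phi$ be a linear map on $\B(\ell^2)$ which is a bimodule map over
the diagonal operators. Multiplying on either side by diagonal matrix
units isolates a single matrix entry, so the $(i,j)$ entry of $\Phi(T)$
depends only on the $(i,j)$ entry of~$T$. It follows that $\Phi$ is a
Schur multiplier: it acts by entry-wise multiplication by a fixed
matrix.

J.~Feldman and C.~C.~Moore~\cite{fm1,fm2} showed that the elements of
any separably acting von Neumann algebra~$\M$ with a Cartan masa~$\A$
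can also be written as matrices, or \emph{symbols}. These are functions
on a measured equivalence relation~$R$. Following work of F.~Pop and
R.~R.~Smith~\cite{ps} on the hyperfinite II$_1$ factor, R.~H.~Levene,
N.~Spronk, I.~G.~Todorov and L.~Turowska~\cite{lstt} used symbols to
define the Schur multipliers of $(\M,\A)$. Their main
result~\cite[Theorem~4.11]{lstt} identifies these with the normal
$\A$-bimodule maps on~$\M$. For related work on multipliers of measured
groupoids, see~\cite{r} and, in the completely positive case,
\cite[\S5]{ad}.

The obstacle to repeating the argument for $\B(\ell^2)$ is that $\A$
may have no minimal projections, so single entries cannot be isolated.
The proof in~\cite{lstt} computes $\Phi$ on the partial isometries
coming from the inverse semigroup of~$R$, checks that the results are
compatible, and passes to the whole of~$\M$ by Kaplansky's density
theorem. It also compares the strong operator topology with the $L^2$
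topology by means of right convolution operators, and obtains the
normality of Schur multipliers from a criterion based on the
Krein-Smulian theorem.

Our proof, given in Theorem~\ref{th_main}, avoids all of these steps.
Instead of an entry, we isolate the graph of an automorphism. For
suitable unitaries $U_1,U_2\in\A$, the contraction
\[ T\mapsto \tfrac12(T+U_1TU_2) \]
multiplies symbols by a function which is $1$ on the graph and has
modulus less than~$1$ elsewhere. Its powers suppress everything off the
graph, and they commute with~$\Phi$. This determines $\Phi(T)$ for every
$T\in\M$ at once. The normality of Schur multipliers comes from a
standard duality argument. Beyond the closed graph, Hahn-Banach and
dominated convergence theorems, we use only the basic properties of the
coordinates listed in Theorem~\ref{th_fm}. No result of~\cite{lstt} is
assumed.

Several of the ideas have earlier sources. As in~\cite{lstt}, we use the
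closed graph theorem to see that multipliers are bounded, and we build
the multiplier from the values of~$\Phi$ on operators supported on
graphs. The closest precedent for isolating a graph is the technique of
averaging over the unitary group of~$\A$. It recovers the conditional
expectation onto~$\A$~\cite[Theorem~6.2.1]{arv}, and J.~Cameron,
D.~R.~Pitts and V.~Zarikian use it
in~\cite[Lemma~1.3.3 and Proposition~1.3.4]{cpz}, where earlier
instances are cited, to show that a weak* closed $\A$-bimodule contains
the Fourier components of its elements. That method could also be used
to prove our Lemma~\ref{l_local}. It relies on an invariant mean, and on
the maximality of~$\A$ and the normality of the expectation to identify
the average. Here all of this is replaced by powers of $(1+z)/2$, the
familiar peak function from the theory of uniform algebras.

The final section is not needed for the main theorem. It gives short
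proofs of the two further results highlighted in the introduction
of~\cite{lstt}, both concerning the extended Haagerup tensor product,
and strengthens one of them.

\section{Feldman-Moore coordinates}\label{s_prel}

We describe the construction of~\cite{fm2}, largely in the notation
of~\cite{lstt}. Let $(X,\mu)$ be a standard Borel probability space and
let $R\subseteq X\times X$ be a Borel equivalence relation with
countable classes; $x\sim y$ stands for $(x,y)\in R$. We assume that
$\mu$ is quasi-invariant, that is, the $R$-saturation of a null set is
null. Let $\sigma$ be a normalised Borel $2$-cocycle on~$R$. Thus
$\sigma(x,y,z)\in\bT$ is defined for $x\sim y\sim z$, equals $1$ when
two of its arguments coincide, and satisfies
$\sigma(x,y,z)\sigma(x,z,w)=\sigma(x,y,w)\sigma(y,z,w)$.

Define a measure on~$R$ by
\[ \nu(E)=\int_X \big|\{x\colon (x,y)\in E\}\big|\,d\mu(y), \]
and put $H=L^2(R,\nu)$. By quasi-invariance, the pairs in $R$ having a
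coordinate in a given $\mu$-null set form a $\nu$-null set. Functions
on~$R$ are identified when they agree $\nu$-almost everywhere, and
juxtaposition of functions always denotes their pointwise product.

A bounded Borel function $a\colon R\to\bC$ is \emph{left finite} if the
number of points of its support in each row and each column is
uniformly bounded. Such a function defines a bounded operator on~$H$ by
\begin{equation}\label{eq_L}
  (L(a)\xi)(x,z)=\sum_{y\sim x}a(x,y)\xi(y,z)\sigma(x,y,z),
\end{equation}
and these operators generate a von Neumann algebra $\M=\M(R,\sigma)$.
Taking $a$ to be supported on the diagonal $\Delta$ of~$R$ gives the
operators
\[ (D(\alpha)\xi)(x,y)=\alpha(x)\xi(x,y),\qquad \alpha\in L^\infty(X,\mu), \]
which form a Cartan masa~$\A$ in~$\M$. By~\cite[Theorem~1]{fm2}, every
separably acting Cartan pair is isomorphic to such a pair $(\M,\A)$,
which we now fix.

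\begin{definition}
  The \emph{symbol} of $T\in\M$ is the function $s(T)=T\chi_\Delta\in H$.
\end{definition}

The map $s\colon\M\to H$ is plainly bounded and weak*-weak continuous.
Since $\sigma$ is normalised, $s(L(a))=a$ for each left finite~$a$. We
write $\Gr g=\{(x,g(x))\colon x\in X\}$ for the graph of a map
$g\colon X\to X$.

\begin{theorem}[Feldman-Moore]\label{th_fm}\leavevmode
  \begin{enumerate}
  \item There are Borel automorphisms $g_1,g_2,\dots$ of~$X$ with
    $R=\bigcup_{k\ge1}\Gr g_k$.
  \item The map $s$ is injective, and $\|s(T)\|_\infty\le\|T\|$ for
    all $T\in\M$.
  \end{enumerate}
\end{theorem}

For~(1), see~\cite[Theorem~1]{fm1}; for~(2), see~\cite[\S2]{fm2}, in
particular Proposition~2.6 there. In view of~(2), we always represent a
symbol by a bounded Borel function.

If $g$ is a Borel automorphism of~$X$ with $\Gr g\subseteq R$, let
$V_g=L(\chi_{\Gr g})$. Then
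$(V_g\xi)(x,z)=\xi(g(x),z)\sigma(x,g(x),z)$ and $g$ permutes each
equivalence class, so
\begin{equation}\label{eq_V}
  \|V_g\|=1\quad\text{and}\quad s(V_g)=\chi_{\Gr g}.
\end{equation}

\section{Preliminaries on symbols}\label{s_symb}

We need one algebraic and one topological observation. The first is
also recorded in~\cite[Lemma~3.3]{lstt}.

\begin{lemma}\label{l_action}
  If $T\in\M$ and $\beta,\gamma\in L^\infty(X,\mu)$, then
  \[ s\big(D(\beta)TD(\gamma)\big)(x,y)=\beta(x)\,s(T)(x,y)\,\gamma(y). \]
\end{lemma}
\begin{proof}
  Let $(N\xi)(x,y)=\xi(x,y)\gamma(y)$ for $\xi\in H$. By~\eqref{eq_L},
  both $N$ and $N^*$ commute with every $L(a)$, so $N\in\M'$. As
  $D(\gamma)\chi_\Delta=N\chi_\Delta$, we obtain
  $D(\beta)TD(\gamma)\chi_\Delta=D(\beta)Ns(T)$.
\end{proof}

\begin{lemma}\label{l_dense}
  The functionals $\omega_\eta(T)=\langle s(T),\eta\rangle$, for
  $\eta\in H$, form a norm dense subspace of~$\M_*$. Hence, if $(T_n)$
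  is a bounded sequence in~$\M$ and $s(T_n)\to0$ in~$H$, then
  $T_n\to0$ weak*.
\end{lemma}
\begin{proof}
  The annihilator of this subspace in $\M=(\M_*)^*$ is $\ker s=\{0\}$,
  so it is dense by the Hahn-Banach theorem. Weak* convergence of a
  bounded sequence can be tested on a dense subset of the predual.
\end{proof}

\section{Schur multipliers and normal bimodule maps}\label{s_main}

\begin{definition}[{\cite[Definition~4.1]{lstt}}]
  A function $\varphi\in L^\infty(R,\nu)$ is a \emph{Schur multiplier}
  of $(\M,\A)$ if $\varphi\,s(\M)\subseteq s(\M)$. The set of these
  functions is denoted by~$\fS$. For $\varphi\in\fS$, the linear map
  $M(\varphi)\colon\M\to\M$ is defined by
  \[ s\big(M(\varphi)(T)\big)=\varphi\,s(T),\qquad T\in\M. \]
\end{definition}

A linear map on~$\M$ is \emph{normal} if it is weak*-weak* continuous;
such a map is automatically bounded. The next lemma says that normal
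bimodule maps act on each graph separately.

\begin{lemma}\label{l_local}
  Let $\Phi$ be a normal $\A$-bimodule map on~$\M$, let $g$ be a Borel
  automorphism of~$X$ with $\Gr g\subseteq R$, and let $T\in\M$. If
  $s(T)$ vanishes almost everywhere on $\Gr g$, then so does
  $s(\Phi(T))$.
\end{lemma}
\begin{proof}
  Since $X$ is standard, there is an injective Borel map
  $u\colon X\to\bT$. Define $\Theta\colon\M\to\M$ and
  $h\colon R\to\bC$ by
  \[ \Theta(S)=\tfrac12\big(S+D(\overline{u\circ g})\,S\,D(u)\big),
     \qquad
     h(x,y)=\tfrac12\big(1+\overline{u(g(x))}\,u(y)\big). \]
  Then $\Theta$ is a contraction which commutes with~$\Phi$, and
  $s(\Theta(S))=h\,s(S)$ by Lemma~\ref{l_action}. We have $h=1$ on
  $\Gr g$ and, because $u$ is injective, $|h|<1$ off $\Gr g$.

  By dominated convergence, $s(\Theta^n(T))=h^ns(T)\to0$ in~$H$, so
  $\Theta^n(T)\to0$ weak* by Lemma~\ref{l_dense}. As $\Phi$ is normal,
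  \[ h^ns(\Phi(T))=s\big(\Phi(\Theta^n(T))\big)\to0
     \quad\text{weakly in~$H$}. \]
  On $\Gr g$ the left hand side equals $s(\Phi(T))$ for every~$n$, so
  $s(\Phi(T))=0$ almost everywhere there.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.11]{lstt}}]\label{th_main}
  A linear map $\Phi\colon\M\to\M$ is a normal $\A$-bimodule map if and
  only if $\Phi=M(\varphi)$ for some $\varphi\in\fS$.
\end{theorem}
\begin{proof}
  Let $\varphi\in\fS$. Lemma~\ref{l_action} shows that $M(\varphi)$ is
  an $\A$-bimodule map. If $T_n\to T$ and $M(\varphi)(T_n)\to S$ in
  norm, then $s(S)=\lim_n\varphi\,s(T_n)=\varphi\,s(T)$ in~$H$. So
  $M(\varphi)$ has closed graph, and is bounded. Since
  $\omega_\eta\circ M(\varphi)=\omega_{\bar\varphi\eta}$ for all
  $\eta\in H$, Lemma~\ref{l_dense} gives
  $M(\varphi)^*(\M_*)\subseteq\M_*$. Thus $M(\varphi)$ is normal.

  Conversely, let $\Phi$ be a normal $\A$-bimodule map, and take
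  $g_1,g_2,\dots$ as in Theorem~\ref{th_fm}(1). Set
  \[ \varphi=s(\Phi(V_{g_k}))\quad\text{on}\quad
     F_k=\Gr g_k\setminus\bigcup_{j<k}\Gr g_j. \]
  The Borel sets $F_k$ partition~$R$, so this defines a Borel function
  on~$R$, and $\|\varphi\|_\infty\le\|\Phi\|$ by
  Theorem~\ref{th_fm}(2) and~\eqref{eq_V}.

  Fix $T\in\M$ and $k\ge1$, and put $t(x)=s(T)(x,g_k(x))$. By
  Lemma~\ref{l_action} and~\eqref{eq_V}, the symbol of $T-D(t)V_{g_k}$
  vanishes on $\Gr g_k$. By Lemma~\ref{l_local}, so does the symbol of
  $\Phi(T)-D(t)\Phi(V_{g_k})$. Hence, for almost every $(x,y)\in F_k$,
  \[ s(\Phi(T))(x,y)=t(x)\,s(\Phi(V_{g_k}))(x,y)=s(T)(x,y)\,\varphi(x,y). \]
  As $k$ was arbitrary, $s(\Phi(T))=\varphi\,s(T)$. This holds for
  every $T\in\M$, so $\varphi\in\fS$ and $\Phi=M(\varphi)$.
\end{proof}

\section{Multipliers from the extended Haagerup tensor product}\label{s_eh}

An element of $\A\otimes_{\eh}\A$ (see~\cite{bs}) is represented by a
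series $\sum_i D(a_i)\otimes D(\bar b_i)$ in which $\sum_i|a_i|^2$ and
$\sum_i|b_i|^2$ are bounded. Following~\cite[\S5]{lstt}, let $\fA(R)$
be the set of corresponding functions
$\sum_i a_i(x)\overline{b_i(y)}$ on~$R$. Equivalently, $\fA(R)$
consists of the functions
\begin{equation}\label{eq_ab}
  \varphi(x,y)=\langle a(x),b(y)\rangle,\qquad (x,y)\in R,
\end{equation}
where $a,b\colon X\to\ell^2$ are bounded Borel maps.

As in~\cite[Theorem~5.6]{lstt}, we have $\fA(R)\subseteq\fS$. Indeed,
for $T\in\M$ the operators $\sum_{i\le n}D(a_i)TD(\bar b_i)$ have norm
at most $\|a\|_\infty\|T\|\,\|b\|_\infty$, and their symbols converge
to $\varphi\,s(T)$ in~$H$ by Lemma~\ref{l_action} and dominated
convergence. Any weak* cluster point therefore has symbol
$\varphi\,s(T)$.

It is shown in~\cite[Corollary~6.10]{lstt} that the inclusion is proper
if $\M$ has a direct summand isomorphic to the hyperfinite II$_1$
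factor. A weaker hypothesis suffices.

\begin{theorem}\label{th_proper}
  If $\M$ is not of type~{\rm I}, then $\chi_\Delta\in\fS\setminus\fA(R)$.
\end{theorem}
\begin{proof}
  For $T\in\M$, we have $\chi_\Delta s(T)=s(D(t))$ where
  $t(x)=s(T)(x,x)$. So $\chi_\Delta\in\fS$, and every operator whose
  symbol is supported on~$\Delta$ lies in~$\A$.

  Suppose that $\chi_\Delta$ has the form~\eqref{eq_ab}; by rescaling,
  we may assume that $\|b\|_\infty\le1$. Then
  $\langle a(y),b(y)\rangle=1$ for $\mu$-almost every~$y$, so for
  almost every $(x,y)\in R\setminus\Delta$,
  \[ \|a(y)-a(x)\|\ge|\langle a(y)-a(x),b(y)\rangle|=1. \]
  Cover $\ell^2$ by open balls $B_1,B_2,\dots$ of radius $1/2$, and let
  $\delta_k=a^{-1}(B_k)$ and $P_k=D(\chi_{\delta_k})$. The inequality
  shows that $R\cap(\delta_k\times\delta_k)$ is contained in~$\Delta$
  up to a null set, so $P_k\M P_k\subseteq\A$ by Lemma~\ref{l_action}.
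  The projections $P_k$ are thus abelian, and their supremum is~$I$.
  Every non-zero central projection~$Z$ then dominates a non-zero
  abelian projection $ZP_k$, so $\M$ is of type~I.
\end{proof}

Finally, let $X=\bR/\bZ$ with Lebesgue measure, let $\bD\subseteq X$ be
the subgroup of dyadic rationals, and let
$R=\{(x,x+r)\colon x\in X,\ r\in\bD\}$. With the trivial cocycle, this
relation gives the hyperfinite II$_1$ factor. For $E\subseteq\bD$, write
$\Delta(E)=\{(x,x+r)\colon x\in X,\ r\in E\}$.

\begin{theorem}[{\cite[Theorem~6.12]{lstt}}]\label{th_toeplitz}
  If $\chi_{\Delta(E)}\in\fA(R)$, then $E=\emptyset$ or $E=\bD$.
\end{theorem}
\begin{proof}
  Write $\chi_{\Delta(E)}$ in the form~\eqref{eq_ab}, and let
  \[ f(r)=\int_X\langle a(x),b(x+r)\rangle\,d\mu(x),\qquad r\in X. \]
  Translation is continuous in $L^2(X;\ell^2)$, so $f$ is continuous.
  For $r\in\bD$, the restriction of $\nu$ to $\Delta(\{r\})$ is a copy
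  of~$\mu$, so $f(r)=\chi_E(r)$. Since $\bD$ is dense, $f$ takes values
  in $\{0,1\}$ throughout the connected space~$X$, and is therefore
  constant.
\end{proof}

\end{document}
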